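\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HFR}{\widehat{\mathit{HFR}}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
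\newcommand{\bd}{{\boldsymbol{\delta}}}
\newcommand{\be}{{\boldsymbol{\eta}}}
\newcommand{\w}{\mathbf{w}}

\begin{document}

\title{Cobordism Maps in Real Heegaard Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guth and Manolescu predicted that real Heegaard Floer homology is functorial under four-dimensional cobordisms with involution. We prove this for the hat version with coefficients in $\Z/2$. The fixed surface may have any genus and need not be orientable, so we obtain Heegaard Floer invariants of arbitrary connected surfaces in $B^4$ bounded by a knot. As applications, we construct a skein exact triangle for double branched covers of links, and we show that ribbon concordances induce injective maps.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{OS4}, Ozsv\'ath and Szab\'o associate maps between the Heegaard Floer groups of \cite{OS1} to four-dimensional cobordisms. For a three-manifold $Y$ with an involution $\tau$ whose fixed set is a nonempty link, Guth and Manolescu define \emph{real} Heegaard Floer groups in \cite{GM1}. These are intended as a computable counterpart to real Seiberg--Witten theory, which Miyazawa used in \cite{Miy} to detect exotic projective planes in $S^4$.

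A good deal is now known about the three-dimensional part of the real theory:
\begin{itemize}
\item Srivastava \cite{Sri} constructs an absolute $\Z/2$ grading on $\HFR$ for double branched covers of nullhomologous links. Using a skein relation, she shows that the Euler characteristic for a knot $K\subset S^3$ is $\Delta_K(i)$.
\item The groups $\HFR$ can be computed algorithmically \cite{LO,BGX}, and they extend to sutured manifolds \cite{BGX}.
\item The groups are natural, so equivariant diffeomorphisms act on them \cite{GM2}.
\end{itemize}
Applications to surfaces and four-manifolds require cobordism maps. Li constructed these for real monopole Floer homology in \cite{Li1}. On the Heegaard Floer side, functoriality is predicted in the introduction of \cite{GM1}, and \cite{GM2} is presented as the first step towards it. We prove functoriality for the hat version. All coefficients are in $\F=\Z/2$.

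\begin{definition}
A \emph{based real three-manifold} $(Y,\tau,\w)$ is a closed, connected, oriented three-manifold with an involution whose fixed set is a nonempty oriented link $C$, together with basepoints $w_1,\dots,w_l\in C$ meeting every component of $C$. Each basepoint carries an oriented frame whose first vector is the positive tangent to $C$ and whose other vectors are negated by $\tau$.

A \emph{real cobordism} between two such manifolds is a connected oriented cobordism $W$ with an involution extending the given ones, whose fixed set is a surface $S$ without closed components. It is decorated with disjoint paths in $S$ joining corresponding basepoints. The paths carry normal framings extending the given frames, with first vector tangent to $S$ and the others negated by $\tau$.
\end{definition}

The surface $S$ need not be orientable. Paths are already needed for $\widehat{\HF}$ in the ordinary theory.

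\begin{theorem}\label{thm:main}
A real cobordism $W$ from $(Y_0,\tau_0,\w_0)$ to $(Y_1,\tau_1,\w_1)$ induces a linear map
\[F_W:\HFR(Y_0,\tau_0,\w_0)\longrightarrow\HFR(Y_1,\tau_1,\w_1),\]
which depends only on the decorated cobordism up to equivariant diffeomorphism relative to the boundary. These maps satisfy $F_{W_2\circ W_1}=F_{W_2}\circ F_{W_1}$. The mapping cylinder of a based equivariant diffeomorphism induces the map defined in \cite{GM2}.
\end{theorem}

\begin{remark}
We do not treat the other flavors of the theory, and we do not decompose $F_W$ over real Spin$^c$-structures. It corresponds to the sum over all of them.
\end{remark}

For a link $L\subset S^3$, write $\HFR(L,\w)$ for the group associated to its double branched cover. We omit $\w$ for a knot with one basepoint.

\begin{corollary}\label{cor:surface}
Let $W$ be a compact, connected, oriented four-manifold with an involution whose fixed set is a connected surface. Suppose that its boundary $(Y,\tau,w)$ is a based real three-manifold with one basepoint. Then there is a class $c(W)\in\HFR(Y,\tau,w)$ which is invariant under equivariant diffeomorphisms relative to the boundary. In particular, a connected surface $S\subset B^4$ bounded by a knot $K$ has an invariant $c(S)\in\HFR(K)$.
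\end{corollary}

The next result is a homological counterpart of the skein relation in \cite{Sri}, although we do not keep track of the $\Z/2$ grading.

\begin{theorem}\label{thm:skein}
Let $L'$ and $L''$ be obtained from $L\subset S^3$ by band moves, where the second band is the first with a right-handed full twist added. Let $\w$ be a set of basepoints away from the bands which meets every component of the three links. Then there is an exact triangle
\[\cdots\longrightarrow\HFR(L,\w)^{\oplus2}\longrightarrow\HFR(L',\w)\longrightarrow\HFR(L'',\w)\longrightarrow\HFR(L,\w)^{\oplus2}\longrightarrow\cdots.\]
If $L$ and $L'$ have orientations which agree at $\w$, then the first map restricts on the diagonal to the map induced by the saddle cobordism. In particular, the triangle applies to an oriented skein triple $(L,L',L'')=(L_0,L_+,L_-)$.
\end{theorem}

We also obtain the real analogue of results of Zemke \cite{Zem} and Daemi, Lidman, Vela-Vick, and Wong \cite{DLVW}.

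\begin{theorem}\label{thm:ribbon}
A concordance from $K_0$ to $K_1$ built from births and saddles induces an injection $\HFR(K_0)\to\HFR(K_1)$. The reversed concordance induces a left inverse.
\end{theorem}

A direct proof of Theorem \ref{thm:main} would require Cerf theory for critical points on the fixed surface, and a gluing theorem for real holomorphic curves at each such point. We avoid both. We first cut a neighborhood of most of $S$ out of $W$. The Floer homology of the new piece of boundary has a canonical basis, and the sum of the basis elements accounts for the whole topology of $S$. In the rest of $W$ the fixed set is a product, so all handles come in free pairs. This factorization is suggested by Juh\'asz's treatment of link cobordisms in \cite{J2}, and the maps for free handles are modeled on \cite{OS4,J2}. To show that these maps are well-defined, we use relations in mapping class groups and loops of Morse functions in place of neck stretching. The naturality theorem of \cite{GM2} is used throughout.

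Section 2 constructs the maps when the fixed surface is a product. Section 3 extends them to arbitrary fixed surfaces and proves Theorem \ref{thm:main} and Corollary \ref{cor:surface}. Section 4 contains the applications.

\section{The cobordism maps for product fixed surfaces}

\subsection{Background on real sutured Floer homology}
We work in the sutured setting; see \cite{BGX,GM2} for details. A \emph{real sutured manifold} is a balanced sutured manifold $M$ with an orientation-preserving involution $\tau$ exchanging $R_+$ and $R_-$. We always assume that the fixed set $C$ has no closed components, so it is a union of arcs ending on the sutures. Diffeomorphisms and isotopies are equivariant. We write $H(M)$ for the real sutured Floer homology. If $M$ is the complement of balls around the basepoints of $Y$, then $H(M)=\HFR(Y,\tau,\w)$.

A \emph{real Heegaard surface} is an invariant surface $\Sigma\subset M$, bounded by the sutures, which divides $M$ into two sutured compression bodies exchanged by $\tau$. An \emph{attaching set} is a collection $\ba$ of disjoint curves such that every component of $\Sigma\setminus\ba$ meets $\partial\Sigma$. Two attaching sets are \emph{equivalent} if they define the same compression body. A diagram $(\Sigma,\ba)$ for $M$ consists of $\Sigma$ and an attaching set for the compression body containing $R_-$; the beta curves are $\tau\ba$. Let $\mathcal R\subset\Sym^m(\Sigma)$ be the fixed set of the induced involution. For attaching sets with $m$ curves, put
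\[H(\ba)=\HF(\T_\ba,\mathcal R),\qquad \HF(\bg,\ba)=\HF(\T_\bg,\T_\ba).\]

We count holomorphic polygons with one side on $\mathcal R$ and the others on tori, using symmetric almost complex structures as in \cite{GM1}. Reflection across $\mathcal R$ doubles such a polygon to one with all sides on tori. The domain of the double is nonnegative, vanishes near $\partial\Sigma$, and is \emph{invariant}, meaning that $\tau$ preserves its multiplicities. There is no bubbling: a disk on $\mathcal R$ doubles to a sphere, and spheres or disks on a torus have zero domain if they avoid $\partial\Sigma$.

The counts can be made finite as follows. Attach infinite ends to $\Sigma$, and choose a one-form $\lambda$ with $\tau^*\lambda=-\lambda$ such that $d\lambda$ is an area form giving each end infinite area. Finger moves towards the ends make the integral of $\lambda$ vanish on every attaching curve, and hence on its image under $\tau$. Every periodic domain then has area zero, so the doubled diagram is admissible. We therefore have the usual $A_\infty$ relations and an associative product
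\[\HF(\bg,\ba)\otimes H(\ba)\longrightarrow H(\bg).\]

Let $V=\F\langle\theta^+,\theta^-\rangle$, with $\theta^+$ one degree above $\theta^-$. Call $(\bg,\ba)$ \emph{standard} if, after replacing both sets by equivalent ones, each $\gamma_i$ is either parallel to $\alpha_i$ or meets it once, and misses the other curves. Then $\HF(\bg,\ba)$ is a tensor power of $V$, and we write $\Theta_{\bg\ba}$ for its top class. We will use the identity
\begin{equation}\label{eq:theta}
\Theta_{\bd\bg}\cdot\Theta_{\bg\ba}=\Theta_{\bd\ba}
\end{equation}
in two cases, both belonging to the ordinary theory. In the first, one of the two pairs consists of equivalent sets, so multiplication by its top class is an isomorphism preserving the relative grading. In the second, the pairs describe successive surgeries on two disjoint links; see \cite[Section 4]{OS4} and \cite[Section 6]{J2}.

We use naturality in the following form.

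\begin{theorem}[Guth--Manolescu \cite{GM2}]\label{thm:nat}
Any two diagrams for $M$ are related by the following moves and their inverses, each of which induces an isomorphism:
\begin{enumerate}[(a)]
\item replacing $\ba$ by an equivalent set $\ba'$, which induces multiplication by $\Theta_{\ba'\ba}$;
\item a stabilization at a fixed point or at a free pair of points, which adds the new intersection points to each generator;
\item an isotopy of the diagram in $M$, which induces the tautological map.
\end{enumerate}
The composite isomorphism is independent of the sequence of moves.
\end{theorem}

We call these isomorphisms \emph{transition maps}. The triangles in (a) can equivalently be viewed as invariant rectangles, and for a Hamiltonian isotopy of the curves they give the continuation map. Since $C$ consists of arcs, the site of a stabilization can be slid next to $\partial\Sigma$. We will only use stabilizations in that position, which no domain can reach.

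\subsection{Gluing along product disks}
A \emph{product disk} is a properly embedded disk whose boundary meets the sutures twice. As statements about isomorphism classes, the next two lemmas are familiar; compare \cite{J1,GM1,BGX}. We need their compatibility with maps.

\begin{lemma}\label{lem:glue}
Suppose that an invariant union of product disks, transverse to $C$, cuts $M$ into real sutured manifolds $M'$ and $M''$. Then $H(M)\cong H(M')\otimes H(M'')$, naturally with respect to diffeomorphisms of the two pieces which fix their boundaries. For diagrams glued from diagrams of the pieces, triangle products are tensor products.
\end{lemma}

\begin{proof}
Glue diagrams for the pieces along arcs in their boundaries. These arcs miss the attaching curves and reach $\partial\Sigma$, so every domain has multiplicity zero along them. All polygons therefore lie in $\Sym^{m'}(\Sigma')\times\Sym^{m''}(\Sigma'')$, where the tori and $\mathcal R$ are products. For split almost complex structures, the complex and the triangle counts are tensor products.

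A move on either piece is also a move on the glued diagram. Its transition map is the tensor product of the transition maps of the pieces. For (a), this holds because the top class is the tensor product of the top classes. For (b) and (c) it is immediate. Naturality now follows from Theorem \ref{thm:nat}.
\end{proof}

\begin{lemma}\label{lem:free}
Let $N$ be a balanced sutured manifold, and let $\tau$ exchange the two parts of $N\sqcup\tau N$. Then $H(N\sqcup\tau N)\cong\SFH(N)$, naturally in $N$. Under this isomorphism, multiplication by a top class is the ordinary triangle map $x\mapsto\Theta_{\ba'\ba}\cdot x\cdot\Theta_{\bb\bb'}$.
\end{lemma}

\begin{proof}
A diagram $(\Sigma,\ba,\bb)$ for $N$ gives the real diagram $(\Sigma\sqcup\tau\Sigma,\ba\cup\tau\bb)$. In the relevant component of the symmetric product, $\mathcal R$ is the diagonal. Unfolding along it turns real strips into ordinary strips. It turns real triangles into rectangles of a fixed conformal type, with sides on the tori of $\ba',\ba,\bb,\bb'$. Degenerating the conformal type gives a chain homotopy to the composite of two triangle maps. In particular, the transition maps are those of \cite{JTZ}.
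\end{proof}

Only the following computations in $\SFH$ will be needed; see \cite{OS1} and \cite[Section 4]{OS4}. Let $N$ be a ball with one suture.
\begin{enumerate}[(S1)]
\item We have $\SFH(N\#^nS^1\times S^2)=V^{\otimes n}$. The loop $t_j$ over the $j$th handle acts on the $j$th factor by $\theta^+\mapsto\theta^-\mapsto0$. Diffeomorphisms fix the top class and intertwine the action of $H_1$.
\item The two-handle map for a zero-framed unknot in $N$ is $1\mapsto\theta^-$. The map for a knot in $N\#S^1\times S^2$ crossing the handle once is $\theta^+\mapsto1$, $\theta^-\mapsto0$. This holds whether the surgery changes the alpha curves or the beta curves.
\end{enumerate}

\subsection{The definition of the handle maps}
A framed sphere or link $\Sph$ in the interior of $M$ is \emph{free} if it is disjoint from $\tau\Sph$. We write $M(\Sph)$ for the result of surgery on $\Sph\cup\tau\Sph$.

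Let $k$ be a free framed link. Choose disjoint arcs $a$ joining its components to $R_-$, so that $k\cup a$ is disjoint from its image. Removing a neighborhood of $k\cup a$ and its image gives a real sutured manifold $M^{k,a}$ with the same sutures. Let $(\Sigma,\ba_0)$ be a diagram for it. Compressing $\Sigma$ along $\ba_0$ gives $R_-(M^{k,a})$, which contains a meridian and a framed longitude for each component of $k$. Adding the meridians to $\ba_0$ gives a diagram $(\Sigma,\ba)$ for $M$. Adding the longitudes gives a diagram $(\Sigma,\bg)$ for $M(k)$. The pair $(\bg,\ba)$ is standard, and we define
\[F_k:H(M)\longrightarrow H(M(k)),\qquad F_k(x)=\Theta_{\bg\ba}\cdot x.\]
We do not yet claim that $F_k=F_{\tau k}$.

\begin{proposition}\label{prop:two}
The map $F_k$ depends only on $k$, and is natural under diffeomorphisms. If $k\cup k'$ is free, then $F_{k\cup k'}=F_{k'}F_k$. If $k\subset M'$ in Lemma \ref{lem:glue}, then the map on $H(M)$ is $F_k\otimes\id$.
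\end{proposition}

\begin{proof}
First fix $\Sigma$. Other choices $\ba'$ and $\bg'$ are equivalent to $\ba$ and $\bg$, because they describe the same compression bodies in $M$ and $M(k)$. By \eqref{eq:theta},
\[\Theta_{\bg'\bg}\cdot\Theta_{\bg\ba}=\Theta_{\bg'\ba}=\Theta_{\bg'\ba'}\cdot\Theta_{\ba'\ba}.\]
Associativity shows that $F_k$ depends only on $k$ and $\Sigma$.

Next fix $a$. Any two surfaces for $M^{k,a}$ are related by isotopies and by stabilizations next to the boundary, and these are also moves for $M$ and $M(k)$. Isotopies preserve the product. A stabilization glues on a diagram of a ball or a pair of balls. By Lemma \ref{lem:glue}, it tensors $F_k$ with a transition map of the one-dimensional group of those balls. So $F_k$ depends only on $k$ and $a$.

Two choices $a$ and $a'$ can be made disjoint in the quotient. Take a real Heegaard surface for the complement of $k\cup a\cup a'$ and its image. Filling in an arc attaches a two-handle along $R_-$, and preserves the property of being a compression body. This surface therefore serves for both $M^{k,a}$ and $M^{k,a'}$, which proves independence of $a$. Naturality follows by transporting all choices.

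The composition formula follows from associativity and \eqref{eq:theta}, applied on a surface chosen for $k\cup k'$. For the last statement, choose $a\subset M'$ and apply Lemma \ref{lem:glue}.
\end{proof}

For one- and three-handles, assume that $M$ is connected and $C\ne\emptyset$. Choose a small half-ball $N\subset M$ centered at a point of the sutures, with $N\cap\tau N=\emptyset$. It is cut off by a product disk. Given a free framed zero-sphere $h$, choose an isotopy of $M$ carrying $h$ into $N$. Lemmas \ref{lem:glue} and \ref{lem:free} give an isomorphism
\begin{equation}\label{eq:split}
H(M(h))\cong H(M)\otimes V.
\end{equation}
Let $h^*\subset M(h)$ be the belt sphere, and define
\[F_h(x)=x\otimes\theta^+,\qquad F_{h^*}(x\otimes\theta^+)=0,\qquad F_{h^*}(x\otimes\theta^-)=x.\]
Every surgery on a free two-sphere with connected result has the form $h^*$.

The isomorphism \eqref{eq:split} depends on the isotopy. By general position, any loop of free zero-spheres is a product of loops which move one foot at a time. Two choices of isotopy therefore differ by a product of \emph{pushes}. The push $D_g$ is the diffeomorphism of $M(h)$ obtained by dragging one foot of $h$ around a framed loop $g\subset M\setminus C$, and its image around $\tau g$.

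\begin{lemma}\label{lem:push}
There is an endomorphism $c_g$ of $H(M)$ such that
\[D_g(x\otimes\theta^+)=x\otimes\theta^+,\qquad D_g(x\otimes\theta^-)=c_g(x)\otimes\theta^++x\otimes\theta^-.\]
In particular, $F_h$ and $F_{h^*}$ are independent of the isotopy.
\end{lemma}

\begin{proof}
Let $p$ be the foot that is pushed and $q$ the other foot. Write $D=D_g$ and
\[D(x\otimes\theta^+)=ax\otimes\theta^++bx\otimes\theta^-,\qquad D(x\otimes\theta^-)=cx\otimes\theta^++dx\otimes\theta^-.\]
Choose disjoint smaller half-balls $N_1,N_2\subset N$. Place $h_2=h$ in $N_2$ and an auxiliary zero-sphere $h_1$ in $N_1$. Then $H(M(h_1,h_2))=H(M)\otimes V\otimes V$. We may assume that $g$ misses $N_1\cup\tau N_1$. By Lemma \ref{lem:glue}, $D$ acts by the formulas above and leaves the first copy of $V$ unchanged.

Let $E$ push $q$ around the loop $t_1$ over $h_1$. It is supported in the surgered $N$ and its image, and acts on first homology by $t_1\mapsto t_1$, $t_2\mapsto t_2+t_1$. By (S1), it sends $x\otimes\theta^{+-}$ to $x\otimes(\theta^{+-}+\theta^{-+})$, and fixes $x$ tensored with any of the other three basis vectors. The loops $g$ and $t_1$ can be made disjoint in the quotient, so $D$ and $E$ commute. However,
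\begin{align*}
ED(x\otimes\theta^{+-})&=D(x\otimes\theta^{+-})+dx\otimes\theta^{-+},\\
DE(x\otimes\theta^{+-})&=D(x\otimes\theta^{+-})+ax\otimes\theta^{-+}+bx\otimes\theta^{--}.
\end{align*}
Hence $b=0$ and $a=d$.

It remains to show that $a=\id$. Let $E'$ push $p$ around $t_1$. Let $D'$ push a foot of $h_1$ around a copy of $g$, rebased within $N$, with the foot and direction chosen so that $D'(t_1)=t_1g$. Then $D'E'(D')^{-1}$ pushes $p$ around $t_1g$. It is therefore the product of $E'$ and $D$, up to a twist on the belt sphere of $h_2$ which accounts for the framing. By the previous paragraph, applied to each handle, all these maps preserve $H(M)\otimes\theta^{++}$. On this subspace $E'$ and the twist are the identity, by (S1). So $D'E'(D')^{-1}$ is the identity there, and hence so is $D$.
\end{proof}

Shrinking $N$ does not change the maps, since the basis of $V$ is determined by the grading. In particular, we may move $N$ slightly along the sutures.

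\begin{proposition}\label{prop:relations}
For surgeries on free spheres between connected manifolds, the following hold for any choices of half-balls.
\begin{enumerate}[(1)]
\item The maps $F_\Sph$ are natural under diffeomorphisms which fix the boundary.
\item The map $F_\Sph$ is unchanged by reflecting both the sphere and its framing.
\item The maps for two spheres with disjoint orbits commute.
\item If $\Sph'\cup\tau\Sph'$ cancels $\Sph\cup\tau\Sph$, then $F_{\Sph'}F_\Sph$ is induced by the canonical diffeomorphism $M\to M(\Sph)(\Sph')$.
\end{enumerate}
\end{proposition}

\begin{proof}
For knots, (1) and (3) are in Proposition \ref{prop:two}, and (2) holds because no orientation was used. For other spheres, isotope the diffeomorphism in (1) to be the identity on $N$ and apply Lemma \ref{lem:glue}. The reflection in (2) takes place in $N$ and acts trivially on $V$.

For the remaining cases of (3), regard each two-sphere as the belt sphere of a zero-sphere. Arrange that the half-balls have disjoint orbits. By Lemma \ref{lem:push}, we may use a single isotopy which carries each zero-sphere into its half-ball and keeps any knot outside. The two maps then act on different tensor factors.

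In (4), the canceling pair in the quotient is supported in a ball which misses the branch set. Move its two lifts into $N$ and $\tau N$, where $N$ is the half-ball chosen for the one- or three-handle. The knot lies in $N$ or in $\tau N$. By Lemma \ref{lem:free}, its map is the ordinary two-handle map of $N$, computed on the alpha side or the beta side respectively. In both cases, (S2) shows that $F_{\Sph'}F_\Sph$ is the identity tensored with a nonzero map $\F\to\F$. The same is true of the map induced by the canonical diffeomorphism, which is supported in $N\cup\tau N$.
\end{proof}

\subsection{Independence of the handle decomposition}
Let $M_0$ and $M_1$ be connected real sutured manifolds with nonempty fixed sets and the same boundary $\partial M$. A \emph{real sutured cobordism} is a connected oriented four-manifold $W$ with
\[\partial W=-M_0\cup(I\times\partial M)\cup M_1,\]
together with an extension of the involutions whose fixed set $S$ is a surface without closed components. We call $W$ \emph{straight} if every component of $S$ is a rectangle, that is, a disk meeting each $M_i$ in one arc.

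\begin{theorem}\label{thm:straight}
Composing the handle maps gives a well-defined map $F_W:H(M_0)\to H(M_1)$ for every straight cobordism. These maps are functorial. If $W$ is obtained by gluing a straight cobordism $W'$ to a product $I\times P$ along $I$ times a union of product disks, then $F_W=F_{W'}\otimes\id_{H(P)}$.
\end{theorem}

\begin{proof}
Fix an equivariant product structure on a neighborhood of $S\cup(I\times\partial M)$. As $S$ consists of rectangles, any two are isotopic relative to $M_0\cup(I\times\partial M)$, so this choice will not affect the map. The involution is free on the complement. The quotient $X$ of the complement is a cobordism between connected three-manifolds which is trivial along their boundaries.

Choose a Morse function on $X$ with distinct critical values, connected levels, and no critical points of index $0$ or $4$, together with a gradient-like vector field. Lifting these expresses $W$ as a composite of mapping cylinders and traces of surgeries on free spheres. A \emph{label} of a critical point is a choice of one of its two lifts and, if the index is odd, a half-ball $N$. Once all critical points are labeled, we obtain a map $H(M_0)\to H(M_1)$.

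We use Cerf theory in the form given by Juh\'asz \cite[Theorems 1.7 and 1.8, and Section 2]{J3}; see \cite[Section 4]{GK} for connectedness of the levels in the presence of boundary. Any two choices of Morse data on $X$ are joined by a path along which the decomposition changes only by isotopies and the four relations in Proposition \ref{prop:relations}. The path lifts to $W$. Carry the labels along it, and label newly born critical points arbitrarily. By Proposition \ref{prop:relations}, the map stays constant. It therefore suffices to show that changing one label does not change the map.

For this we use a loop around a swallowtail \cite{Cer}. Near a critical point of index $1$ or $2$, write the function as $t^2+q(y)$ up to a constant, with $q$ nondegenerate. Deform $t^2$ within $[-\epsilon,\epsilon]$ by creating a second local minimum, canceling the original minimum against the new maximum, and returning to $t^2$. Cut this deformation off in the $y$ directions. Its size is $O(\epsilon^2)$, so for small $\epsilon$ the cutoff creates no further critical points. For index $3$, do the same with $-t^2$. No critical points of index $0$ or $4$ appear. The critical points involved are ordered by index and lie between two connected levels, so all levels stay connected. This loop returns to the original function, with the chosen critical point replaced by a newly born one. We may give that point any label we like.

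Functoriality follows by concatenating decompositions. For the last statement, place all handles and half-balls in $W'$ and use Lemma \ref{lem:glue} and Proposition \ref{prop:two}.
\end{proof}

\section{The cobordism maps for arbitrary fixed surfaces}

\subsection{A canonical class}
Call a diagram \emph{discrete} if no two distinct generators are joined by an invariant domain. The differential of a discrete diagram vanishes, so its generators form a basis for homology.

\begin{lemma}\label{lem:canonical}
Suppose that $P$ has a discrete diagram. Then the sum $\theta_P\in H(P)$ of its generators is independent of the discrete diagram, and is therefore preserved by diffeomorphisms. If two such manifolds are glued along product disks, then $\theta_{P\cup P'}=\theta_P\otimes\theta_{P'}$.
\end{lemma}

\begin{proof}
In any diagram, write $x\sim y$ if $x$ and $y$ are joined by an invariant domain, with arbitrary integer multiplicities. The complex splits over the equivalence classes. We claim that a transition map sends each summand into a single summand. This is clear for moves (b) and (c) and their inverses.

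For move (a), represent $\Theta_{\ba'\ba}$ by a cycle in a single Spin$^c$-structure. Suppose that an invariant domain $D$ joins $x$ to $y$. Consider triangles from $x$ to $x'$ and from $y$ to $y'$, with doubled domains $\Psi_x$ and $\Psi_y$. Their corners in $\T_{\ba'}\cap\T_\ba$ are joined by an ordinary domain $D_0$. Write $D_0^\tau$ for the domain with the reflected multiplicities. For suitable signs, the invariant chain
\[\Psi_y-\Psi_x\pm D\pm(D_0+D_0^\tau)\]
has corners only at $x'$ and $y'$, so its boundary along $\ba$ consists of full circles. The sets $\ba$ and $\ba'$ span the same subgroup of $H_1(\Sigma)$. We can therefore remove these circles and their images by adding $Q+Q^\tau$, for a periodic domain $Q$ of $(\ba',\ba)$. Thus $x'\sim y'$, which proves the claim.

For a discrete diagram every summand has dimension one. A transition map between discrete diagrams is consequently a bijection on generators, and preserves their sum. Finally, a diagram glued from two discrete diagrams is discrete, because each of its domains splits into domains on the two pieces.
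\end{proof}

Give $D^3$ the rotation by $\pi$, and one suture through the ends of the axis. A \emph{fixed one-handle} is $D^1\times D^3$, with this involution on the second factor, attached at two points of the fixed set.

\begin{lemma}\label{lem:model}
Let $P$ be obtained from a disjoint union of such balls by the surgeries corresponding to $n$ fixed one-handles. Then $P$ has a discrete diagram with $2^n$ generators.
\end{lemma}

\begin{proof}
In each ball take the disk bounded by the suture, which contains the axis. By rotating the $D^3$ factor along each handle, we can match these disks and their coorientations at the two feet. The disks, joined by one tube $[-1,1]\times S^1$ for each handle, form a real Heegaard surface. The alpha curves are the belt circles of the tubes.

On a tube, $\tau(s,\vartheta)=(s,-\vartheta)$. Take $\alpha=\{s=\frac12\sin\vartheta\}$. It meets $\tau\alpha$ in two points, both fixed, which gives $2^n$ generators in total. The only regions not meeting $\partial\Sigma$ are two bigons on each tube. They are exchanged by $\tau$, and they have the same initial point and the same final point. If a domain joins two generators, the sum of its multiplicities on these bigons is therefore $0$ when the generators agree on the tube, and $\pm1$ when they differ. For an invariant domain the sum is even, so the generators agree on every tube.
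\end{proof}

\subsection{The definition of the maps}
From now on, half of the fixed points of $\partial M$ are designated as \emph{heads}. We consider only manifolds in which every fixed arc has exactly one head. Let $B$ be a union of small invariant half-balls centered at the heads, and write $M=M^\circ\cup B$. Lemma \ref{lem:glue} identifies $H(M^\circ)$ with $H(M)$.

Let $W$ be any real sutured cobordism from $M_0$ to $M_1$. Denote the fixed sets by $S$, $C_0$, and $C_1$. Choose an equivariant collar $U=[0,\epsilon]\times M_0$, and let $S^+$ be the closure of $S\setminus U$. Let $J$ consist of one closed interval in the interior of each arc of $\{\epsilon\}\times(C_0\cap B)$. A \emph{core} of $S$ is a subsurface $S'\subset S^+$ obtained by deleting a collar of $\partial S^+\setminus J$. Let $W_S$ be the union of $U$ and an invariant normal disk bundle over $S'$. This gives a factorization
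\[W=W'\circ W_S,\qquad W_S:M_0\longrightarrow M_S=M_0^\circ\cup B_S,\]
where $B_S$ is the result of modifying $B$ along $J$.

Each boundary circle of $S$ passes alternately through arcs of $C_0$ and $C_1$. Hence each component of $\partial S^+\setminus J$ is an arc containing exactly one component of $C_1$. The deleted collars are therefore rectangles, and $W'$ is straight.

Every component of $S'$ meets $J$, because $S$ has no closed components. So $S'$ is obtained from a collar of $J$ by attaching bands, and the disk bundle over each band is a fixed one-handle. By Lemmas \ref{lem:model} and \ref{lem:canonical}, there is a canonical class $\theta_{B_S}\in H(B_S)$. It does not depend on the choice of bands.

\begin{definition}\label{def:map}
Identify $H(M_S)$ with $H(M_0)\otimes H(B_S)$ by Lemma \ref{lem:glue}, and define
\[F_W(x)=F_{W'}(x\otimes\theta_{B_S}).\]
\end{definition}

If $W$ is straight, then $B_S$ is a union of balls and we recover the map of Theorem \ref{thm:straight}.

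\begin{theorem}\label{thm:sutured}
The map $F_W$ depends only on the real sutured cobordism $W$ up to diffeomorphism relative to the boundary. Moreover, $F_{W_2\circ W_1}=F_{W_2}F_{W_1}$.
\end{theorem}

\begin{proof}
Consider two choices of $U$, $S'$, and the disk bundle. By uniqueness of collars, we may assume that $U$ is the same for both. After moving $J$ within $B$, uniqueness of collars in $S^+$ gives an isotopy between the two cores. Extend this to the normal bundle of $S$, and use uniqueness of invariant tubular neighborhoods. We obtain an isotopy of $W$ relative to its boundary which carries one $W_S$ to the other and is the identity on $[0,\epsilon]\times M_0^\circ$.

The result is a diffeomorphism between the two straight cobordisms $W'$. It is the identity on $M_1$, and has the form $\id\cup\,\phi$ on $M_0^\circ\cup B_S$. By Lemmas \ref{lem:glue} and \ref{lem:canonical}, the latter map identifies the two classes $x\otimes\theta_{B_S}$. Theorem \ref{thm:straight} now shows that the two definitions of $F_W$ agree. Diffeomorphism invariance follows by transporting the choices. Shrinking $B$ does not change the map either, since it only splits balls off $B_S$.

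Now let $W=W_2\circ W_1$, and write $W_i=W_i'\circ W_{S_i}$. Choose smaller half-balls $\widetilde B\subset B$, away from the core of $S_1$, and a product neighborhood $I\times\widetilde B\subset W_1'$ of the vertical arcs at the heads. Construct $W_{S_2}$ using intervals $J_2\subset\widetilde B$, and extend its core downwards through $W_1'$ along $I\times J_2$. Let $W_{12}$ be the union of $W_{S_1}$ with the disk bundle over this extended core. Then
\[W=W_2'\circ W_1''\circ W_{12},\]
where $W_1''$ is the straight cobordism obtained from $W_1'$ by replacing $I\times\widetilde B$ with $I\times\widetilde B_{S_2}$.

The two cores meet each arc of $\{\epsilon\}\times C_0$ in two intervals, both in $B$. This is where we use that $M_0$ and $M_1$ have the same heads. Join the cores by a thin strip along the segment between each such pair of intervals. This changes $W_{12}$ by an isotopy supported over $B$. The complement of the resulting subsurface consists of rectangles, since $W_2'\circ W_1''$ is straight. Each rectangle is cut off by a single arc and is a collar of a component of $\partial S^+\setminus J$, where $J$ denotes the enlarged intervals. Thus the subsurface is a core of $S=S_1\cup S_2$, and we may take $W_S=W_{12}$.

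With this choice, $B_S$ is obtained by gluing $\widetilde B_{S_2}$ to $B_{S_1}\setminus\widetilde B$ along product disks. Lemma \ref{lem:canonical} and Theorem \ref{thm:straight} give
\begin{align*}
F_W(x)&=F_{W_2'}F_{W_1''}\bigl(x\otimes\theta_{B_{S_1}}\otimes\theta_{\widetilde B_{S_2}}\bigr)\\
&=F_{W_2'}\bigl(F_{W_1'}(x\otimes\theta_{B_{S_1}})\otimes\theta_{\widetilde B_{S_2}}\bigr)=F_{W_2}F_{W_1}(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:surface}]
Remove invariant neighborhoods of the framed paths. This gives a real sutured cobordism in which $\partial M$ is a union of spheres. Designate as heads the terminal points of the oriented fixed arcs. These are the same at both ends, by the condition on the first framing vector. Theorem \ref{thm:main} now follows from Theorem \ref{thm:sutured}. A mapping cylinder is straight and has no handles, so it induces the diffeomorphism map.

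For the corollary, use an equivariant collar of $Y$ to push $w$ slightly into $W$. Remove a small invariant ball around the resulting point, and join it to $w$ by the collar path with its constant framing. This gives a real cobordism from $S^3$ with the standard involution to $(Y,\tau,w)$, which is unique up to diffeomorphism. Define $c(W)$ to be the image of the generator of $\HFR(S^3)=\F$. For a connected surface $S\subset B^4$, we have $H_1(B^4\setminus S;\F)=\F$, and we take $W$ to be the unique double branched cover.
\end{proof}

\section{Exact triangles and ribbon concordances}

\subsection{The skein exact triangle}
We begin with a surgery triangle for free knots.

\begin{proposition}\label{prop:triangle}
Let $k\subset M$ be a free framed knot, and let $k^+$ be the same knot with framing increased by one. There is an exact triangle of two-handle maps
\[\cdots\longrightarrow H(M)\longrightarrow H(M(k))\longrightarrow H(M(k^+))\longrightarrow H(M)\longrightarrow\cdots.\]
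\end{proposition}

\begin{proof}
We follow \cite[Section 4]{OS3}; see \cite[Section 4]{GW} for the sutured case. Take a diagram $(\Sigma,\ba_0)$ for $M^{k,a}$. Let $\be_0,\be_1,\be_2$ be obtained from translates of $\ba_0$ by adding the meridian and the two longitudes, and let $\be_{j+3}$ be a small translate of $\be_j$. Write $\Theta_j$ for the top generator of $(\be_{j+1},\be_j)$, and $m_i$ for the polygon counts. The model computation in these references gives
\[m_2(\Theta_{j+1},\Theta_j)=0,\qquad m_3(\Theta_{j+2},\Theta_{j+1},\Theta_j)=\Theta_{\be_{j+3}\be_j}.\]
It involves only the tori, and so applies unchanged here.

On the real complexes, put $f_j=m_2(\Theta_j,\cdot)$ and $h_j=m_3(\Theta_{j+1},\Theta_j,\cdot)$. By the $A_\infty$ relations, $h_j$ is a nullhomotopy of $f_{j+1}f_j$. The same relations show that $f_{j+2}h_j+h_{j+1}f_j$ is homotopic to multiplication by $\Theta_{\be_{j+3}\be_j}$, which is a quasi-isomorphism by Theorem \ref{thm:nat}. These two conditions imply exactness, by \cite[Lemma 4.2]{OS3}.
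\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skein}]
We route the band over a one-handle, as in \cite{OS2}. Attach a one-handle to $I\times S^3$ at the two feet of the band, and perform a band move on $L$ across this handle. In the double branched cover this attaches a fixed one-handle. Let $M$ be the resulting real sutured manifold. Sliding the feet along the fixed arcs to the boundary, Lemmas \ref{lem:glue} and \ref{lem:model} give
\[H(M)\cong\HFR(L,\w)\otimes\F^2,\]
and the canonical class in $\F^2$ is $(1,1)$.

Let $\bar k$ be the knot in the quotient which follows the core of the original band and returns over the handle. Regluing one foot of the fixed one-handle by $\tau$ changes the monodromy of the cover along $\bar k$. We may therefore assume that $\bar k$ lifts to a free knot $k$.

A two-handle attached along $\bar k$ cancels the one-handle. Sliding the two strands of the link over this two-handle produces a band along the original core, and raising the framing by one adds a right-handed full twist. Choose the twisting of the band across the handle and the framing so that the result is $L'$. Then $M(k)$ and $M(k^+)$ are the sutured manifolds of $L'$ and $L''$, and Proposition \ref{prop:triangle} gives the triangle. The fixed one-handle followed by the two-handles along $k\cup\tau k$ is the double branched cover of the saddle. The statement about the diagonal is therefore Definition \ref{def:map}.
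\end{proof}

\begin{example}
Let $L$ be the unknot with one basepoint, and choose the band so that $L'=T_{2,-3}$ and $L''=T_{2,-1}$. The trefoil has three Spin$^c$-structures, each with Euler characteristic $\pm1$; see \cite{Sri}. So the middle term of
\[\F^2\longrightarrow\HFR(T_{2,-3})\longrightarrow\F\]
has dimension at least three, and the first map is injective. It follows that $c(S)\ne0$ for the standard M\"obius band $S$ bounded by the left-handed trefoil.
\end{example}

Real monopole Floer homology has an unoriented skein triangle \cite{Li2}. The corresponding rank inequality follows from Theorem \ref{thm:skein}.

\begin{corollary}
Let $L_\infty,L_0,L_1$ be an unoriented skein triple, with common basepoints $\w$ outside the skein ball which meet every component of each link. Then
\[\bigl|\dim\HFR(L_1,\w)-\dim\HFR(L_0,\w)\bigr|\le\dim\HFR(L_\infty,\w).\]
\end{corollary}

\begin{proof}
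Let $L_n$ be obtained by inserting the rational tangle of slope $n$. Let $r_n$ be the dimension of its group, and put $d_n=r_{n+1}-r_n$. The links $L_{n\pm1}$ arise from $L_\infty$ by two bands which differ by a full twist, so $|d_{n-1}+d_n|\le2r_\infty$. They also arise in this way from $L_n$, since their slopes are $(1,0)\pm(n,1)$. Hence $2r_n\le r_{n-1}+r_{n+1}$, that is, $d_{n-1}\le d_n$. Therefore
\[-2r_\infty\le d_{-1}+d_0\le2d_0\le d_0+d_1\le2r_\infty.\qedhere\]
\end{proof}

\subsection{Ribbon concordances}
We follow the doubling strategy of \cite{Zem,DLVW}. For a free framed knot $k\subset M$ with zero-framed meridian $\mu$, identify $M(k)(\mu)$ with $M$ by the identity outside solid tori around $k$ and $\tau k$. Define $A_k=F_\mu F_k:H(M)\to H(M)$. By Theorem \ref{thm:straight}, this is the map induced by $I\times M$ surgered along $k\cup\tau k$. In particular, $A_{\tau k}=A_k$.

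\begin{lemma}\label{lem:action}
The map $A_k$ depends only on the class of $k$ in $H_1(M\setminus C;\F)$, and is additive in this class.
\end{lemma}

\begin{proof}
Do the surgery on $\mu$ first, inside a half-ball $N$. This gives $M(h)$ for a zero-sphere $h\subset N$, and $F_\mu(x)=x\otimes\theta^-$ by (S2). In $M(h)$, the knot $k$ crosses the handle once. A push $D_g$, where $g$ follows $k$, carries it to a local canceling knot $t$. So $F_k=\phi_*F_tD_g$ for some diffeomorphism $\phi$ of $M$. Evaluating on $x\otimes\theta^+$, Lemma \ref{lem:push} and Proposition \ref{prop:relations}(4) show that $\phi_*=\id$. Evaluating on $x\otimes\theta^-$ now gives $A_k=c_g$.

The formulas in Lemma \ref{lem:push} imply $c_{gg'}=c_g+c_{g'}$. A change of framing alters the push by a diffeomorphism supported in the surgered $N$ and its image, which acts trivially. So $c$ is a homomorphism from $\pi_1(M\setminus C)$ to an $\F$-vector space.
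\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
For any choice of framed path, the double branched cover of the concordance gives a straight cobordism $W$ starting at the sutured manifold $M$ of $K_0$. The exterior of the concordance is built from $n$ one-handles and $n$ two-handles. It is a homology cobordism, so the mod $2$ incidence matrix $(e_{ij})$ of these handles is invertible.

Let $M_n$ be the level of $W$ after the one-handles, so that $H(M_n)=H(M)\otimes V^{\otimes n}$. Let $k_1,\dots,k_n\subset M_n$ be lifts of the attaching circles. The reversed cobordism $\overline W$ consists of two-handles along their zero-framed meridians, followed by the dual three-handles. Thus $F_{\overline W}F_W(x)$ is the coefficient of $(\theta^-)^{\otimes n}$ in
\[A_{k_1}\cdots A_{k_n}\bigl(x\otimes(\theta^+)^{\otimes n}\bigr).\]

The group $H_1(M_n\setminus C;\F)$ is generated by $H_1(M\setminus C;\F)$ and the loops $t_j$ and $\tau t_j$ over the handles. By Lemma \ref{lem:action},
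\[A_{k_i}=A_{g_i}\otimes\id+\sum_j e_{ij}A_{t_j}\]
for some loops $g_i\subset M\setminus C$. By (S2), $A_{t_j}$ acts on the $j$th copy of $V$ by $\theta^+\mapsto\theta^-\mapsto0$. A term of the product contributes only if it contains each $A_{t_j}$ exactly once. Hence $F_{\overline W}F_W(x)=\det(e_{ij})\,x=x$.
\end{proof}

Several questions remain. Our arguments depend on domains avoiding the basepoints, so extending the maps to the plus and minus versions will require new gluing results. We have not determined whether the maps depend on the orientation of the fixed link. Finally, Miyazawa's invariant of a 2-knot is an odd integer, so its Heegaard Floer analogue would require lifting Theorem \ref{thm:main} to the integral theory studied in \cite{Bon}.

\end{document}
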